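\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{lemsub}[equation]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\mm}{\mu_{\max}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title[Transcendental exponents]{Transcendental exponents of approximation\\ for algebraic power series}
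\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a field of characteristic $p>0$. We show that the Diophantine exponents of a system of linear forms whose coefficients are algebraic Laurent series over $\F$ need not be rational. The uniform exponent takes a set of transcendental values which is dense in $(1,\infty)$, and the ordinary inhomogeneous exponent takes a set of transcendental values which is dense in $(0,1)$.

The examples come from a block Toeplitz matrix with algebraic symbol, whose $N$th finite section runs a two-counter program on the digits of $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Mahler \cite{Mahler} observed that algebraic power series in characteristic $p$ can be approximated by rational functions far better than Roth's theorem allows for algebraic numbers. Since then the exponents of many such series have been determined. Notably, de Mathan \cite{deMathan} proved that the exponent is a rational number for every series which is a M\"obius transform of one of its Frobenius powers, and Schmidt \cite{Schmidt} and Thakur \cite{Thakur99} showed that every rational number $\geqs2$ is the irrationality exponent of an algebraic series. Exponents of approximation in higher degree were computed for various families by Thakur \cite{Thakur11} and Ooto \cite{Ooto}.

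These results lead to the \emph{rationality problem}: are the Diophantine exponents of algebraic power series always rational? (See \cite[Ch.~9]{ThakurBook} for the case of one series, where the problem is usually discussed.) For a matrix of real algebraic numbers, the subspace theorem shows that the ordinary and the uniform exponents coincide and are determined by the slopes of a Harder--Narasimhan filtration \cite{FW, BdS}. In particular they are rational when finite. In characteristic $p$ this description fails, but to our knowledge no irrational exponent has been found for algebraic data of any dimension.

In this paper we give a negative answer to the rationality problem for systems of linear forms. Let $\F$ be a field of characteristic $p$, and put $K:=\F(s)$ and $K_\infty:=\F(\!(1/s)\!)$. The degree of a vector over $K_\infty$ is the largest degree of its entries. A vector or a matrix over $K_\infty$ is called \emph{algebraic} if its entries are algebraic over $K$. For $\Theta\in\Mat_m(K_\infty)$ and $\beta\in K_\infty^m$, consider the system
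\[
x,y\in\F[s]^m,\qquad x\ne0,\qquad \deg x\leqs T,\qquad \deg(\Theta x-y-\beta)\leqs-\omega T .
\]
As in \cite{BL, BZ}, the \emph{ordinary exponent} $\omega(\Theta,\beta)$ is the supremum of the real numbers $\omega$ for which this system is solvable for arbitrarily large $T$. The \emph{uniform exponent} $\hw(\Theta)$ is the supremum of those $\omega$ for which the system with $\beta=0$ is solvable for all large $T$.

\begin{thm}\label{thm:main}
Let $\F$ be any field of characteristic $p>0$, and let $J\subset(1,\infty)$ be a non-empty open interval.
\begin{enumerate}
\item\label{main:unif} There is an algebraic square matrix $\Theta$ such that $\hw(\Theta)$ is a transcendental number in $J$.
\item\label{main:inhom} There are an algebraic square matrix $\Theta'$ and an algebraic vector $\beta$ such that $1/\omega(\Theta',\beta)$ is a transcendental number in $J$.
\end{enumerate}
\end{thm}

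The values are explicit. They are M\"obius transforms, with rational coefficients, of
\[
\sum_{i\geqs1}q^{-i-(3^i-1)/2},
\]
where $q\geqs32$ is any power of $p$. In \eqref{main:inhom} the shift has the form $\beta=(y_0-\Theta'x_0)/s$ with constant vectors $x_0,y_0$. So the ordinary exponent of the homogeneous forms $\Theta'x-y$ becomes transcendental once $(x,y)$ is confined to a suitable residue class modulo $s$. Our matrices are large. We prove nothing about a single series or a single linear form, nor about the ordinary homogeneous exponent without congruence conditions.

Here is the idea of the proof. Approximation by polynomials of bounded degree is governed by the kernels of finite sections of a block Hankel or Toeplitz matrix. For the series that we use, Frobenius makes the nullity of the section of size $\tau q^n$ asymptotically proportional to $q^n$, and the factor is a function of the real number $\tau$. (Scaling limits of this kind occur in Hilbert--Kunz theory \cite{MT}.) We arrange that this function vanishes at a transcendental point and grows at least linearly to the left of it. A finite automaton cannot single out the digits of such a point, so some unbounded memory is needed. It comes from the variable itself: on large scales, multiplication by the variable behaves like a scalar $\lambda$ transcendental over $\Fp$, and exponents of $\lambda$ serve as counters. Two counters, used in the manner of Minsky \cite{Minsky}, produce a lacunary sequence of digits.

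\subsection{Structure and overview of the paper}
In \S\ref{sec:review} we recall how exponents are read off from vector bundles on the projective line, and we reduce Theorem~\ref{thm:main} to its first part for $\F=\Fp$. In \S\ref{sec:toeplitz} we state our result on Toeplitz matrices (Theorem~\ref{thm:toeplitz}) and deduce it from a statement about certain matrices over $\Fp[\lambda]$ (Proposition~\ref{prop:key}). Theorem~\ref{thm:main} is derived from Theorem~\ref{thm:toeplitz} in \S\ref{sec:appl}. The proof of Proposition~\ref{prop:key} is combinatorial and occupies \S\ref{sec:walks}. The only deep result that we quote is Roth's theorem, and it is needed only to pass from irrational to transcendental values.

\section{Review of geometry of numbers over function fields}\label{sec:review}
The material of this section is standard, except perhaps for the choice of shift in Lemma~\ref{lem:transference}. See \cite{RW} for parametric geometry of numbers in this setting.

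\subsection{Vector bundles}\label{subsec:bundles}
A vector bundle $\cE$ on $\mathbb{P}^1_\F$ is a direct sum of line bundles $\OO(a_i)$, and we put $\mm(\cE):=\max a_i$. Thus $\mm(\cE)\geqs k$ if and only if $\cE(-k)$ has a non-zero section. It follows that
\begin{equation}\label{eqn:mumax}
\mm(\cE\otimes\cE')=\mm(\cE)+\mm(\cE'),\qquad \mm(\pi_*\cE)=\left\lfloor\frac{\mm(\cE)}{\deg\pi}\right\rfloor
\end{equation}
for any finite morphism $\pi:\mathbb{P}^1\to\mathbb{P}^1$.

We describe a bundle by its generic fiber $V$ together with a lattice in the completion $V_v$ at each closed point $v$. Given a lattice $L\subset V_v$, a subspace $W\subset V_v$ and an integer $T\geqs0$, we put
\[
L(T):=\pi_v^{-T}(L\cap W)+\pi_v^{T}L,
\]
where $\pi_v$ is a uniformizer. Replacing $L$ by $L(T)$ is called the \emph{modification of order $T$ along $W$}. It preserves the degree of the bundle if $\dim W=\frac12\dim V$. We call $W$ \emph{algebraic} if it is spanned by vectors whose coordinates in a basis of $V$ are algebraic over the function field.

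\begin{lem}\label{lem:dani}
Let $s\in\F(t)$ have polar divisor $\sum_{v\in\Sigma}e_vv$ of degree $D>0$, with all $e_v>0$, and assume that $\F(t)/\F(s)$ is separable. Let $V:=\F(t)^{2h}$, and for $v\in\Sigma$ let $W_v\subset V_v$ be an algebraic subspace of dimension $h$. Let $\cV(T)$ be obtained from the trivial bundle by the modifications of order $e_vT$ along $W_v$. Assume that
\[
\gamma:=\liminf_{T\to\infty}\frac{\mm(\cV(T))}{DT}
\]
lies in $(0,1)$. Then there is an algebraic square matrix $\Theta$ over $K_\infty$ such that $\hw(\Theta)=(1+\gamma)/(1-\gamma)$.
\end{lem}
\begin{proof}
Let $\cE(T)$ be the direct image of $\cV(T)$ on the $s$-line, and put $m:=Dh$. The sections of $\cE(T)$ over the affine line form a free $\F[s]$-module $\Lambda$ of rank $2m$, which does not depend on $T$. We have $\Lambda\otimes K_\infty=\bigoplus_{v\in\Sigma}V_v$, and $\cE(T)$ is the modification of $\cE(0)$ of order $T$ along the $m$-dimensional $K_\infty$-subspace $W:=\bigoplus W_v$. By \eqref{eqn:mumax} we have $\gamma=\liminf\mm(\cE(T))/T$.

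If an element of $\F(t)\otimes_KK_\infty$ is algebraic over $K$, then so are its coordinates in a $K$-basis of $\F(t)$, because they are the traces of its products with the dual basis. Hence $W$ is algebraic. After reordering a basis of $\Lambda$, we may therefore write $W=\{(x,\Theta x)\}$ with $\Theta\in\Mat_m(K_\infty)$ algebraic.

Let $L$ be the lattice of $\cE(0)$ at infinity. If $s^{-c}L\subset L'\subset s^cL$, then the same inclusions hold for $L(T)$ and $L'(T)$. So $\gamma$ is unchanged if we replace $L$ by $\{(x,y):\deg x\leqs0,\ \deg(\Theta x-y)\leqs0\}$. Then $\mm(\cE(T))\geqs k$ if and only if there is a non-zero $(x,y)\in\Lambda$ with
\[
\deg x\leqs T-k,\qquad\deg(\Theta x-y)\leqs-T-k .
\]
When $T+k>0$ this forces $x\ne0$. Take $k=\gamma'T+O(1)$ with $0<\gamma'<1$. We see that $\gamma'<\gamma$ implies $\frac{1+\gamma'}{1-\gamma'}\leqs\hw(\Theta)$, and that $\frac{1+\gamma'}{1-\gamma'}<\hw(\Theta)$ implies $\gamma'\leqs\gamma$. The lemma follows.
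\end{proof}

\subsection{Transference}\label{subsec:transference}
Let $\Theta\in\Mat_m(K_\infty)$. For integers $a\geqs0$ and $b\geqs1$, let $U(a,b)$ be the $\F$-vector space of those $u\in\F[s]^m$ with $\deg u<b$ for which the fractional part of $\Theta u$ has degree $<-a$. Put $a(b):=\sup\{a:U(a,b)\ne0\}$. Counting equations gives $a(b)\geqs b-1$, and by definition
\begin{equation}\label{eqn:ab}
\hw(\Theta)=\liminf_{b\to\infty}a(b)/b .
\end{equation}
The formation of $U(a,b)$ commutes with extension of $\F$, so $\hw(\Theta)$ does not change under such an extension.

The next lemma is a form of the transference theorem of Bugeaud--Laurent \cite{BL} (see \cite{BZ} for power series), with an explicit shift in place of a random one.

\begin{lemsub}\label{lem:transference}
Assume that $\hw(\Theta)<\infty$. Let $\Theta'$ be the block diagonal matrix formed from $2m$ copies of the transpose $\Theta^{\mathrm t}$, and let $\beta$ be obtained by stacking the $2m$ columns of $s^{-1}(I_m\,|\,\Theta^{\mathrm t})$. Then $\omega(\Theta',\beta)=1/\hw(\Theta)$.
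\end{lemsub}
\begin{proof}
Let $\res$ denote the coefficient of $s^{-1}$, and let $a,b\geqs1$. A vector $\eta\in K_\infty^m$ has fractional part of degree $<-b$ if and only if $\res(u\cdot\eta)=0$ for all polynomial vectors $u$ with $\deg u<b$. By linear duality, for $\beta_0\in K_\infty^m$ the system
\[
\deg x<a,\qquad\deg(\Theta^{\mathrm t}x-y-\beta_0)<-b
\]
has a polynomial solution if and only if $\res(u\cdot\beta_0)=0$ for all $u\in U(a,b)$.

Suppose that $0\ne u\in U(a,b)$, and let $u'$ be the polynomial part of $\Theta u$. Dividing $(u,u')$ by a power of $s$, we may assume that $(u(0),u'(0))\ne0$. The entries of this vector are exactly the numbers $\res(u\cdot\beta_0)$, where $\beta_0$ runs through the columns of $s^{-1}(I_m\,|\,\Theta^{\mathrm t})$. Therefore the system $\deg x<a$, $\deg(\Theta'x-y-\beta)<-b$ is solvable if and only if $U(a,b)=0$; i.e., if and only if $a>a(b)$. Any solution has $x\ne0$, since $s^{-1}$ is an entry of $\beta$. Thus $\omega(\Theta',\beta)=\limsup b/a(b)$, and we conclude by \eqref{eqn:ab}.
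\end{proof}

So it is enough to prove Theorem~\ref{thm:main}\eqref{main:unif} for $\F=\Fp$, and from now on we work over $\Fp$.

\section{Toeplitz matrices with algebraic symbol}\label{sec:toeplitz}

\subsection{}\label{subsec:theta}
Fix a power $q\geqs32$ of $p$. All digits are taken in base $q$, and the digit of an integer at \emph{level} $n$ is the coefficient of $q^n$. Let $c_1,c_2,\dots$ be the sequence
\[
8,\ 10,\ \underbrace{8,8,8}_{3},\ 10,\ \underbrace{8,\dots,8}_{9},\ 10,\ \underbrace{8,\dots,8}_{27},\ 10,\ \dots
\]
and put
\[
\vartheta:=\sum_{l\geqs1}c_lq^{-l}=\frac{8}{q-1}+2\sum_{i\geqs1}q^{-n_i},\qquad n_i:=i+\frac{3^i-1}{2}.
\]
Then $8/q<\vartheta<9/q$. The number $\sum q^{-n_i}$ is irrational, and its partial sums approximate it with exponents $n_{i+1}/n_i\to3$. So $\vartheta$ is transcendental by Roth's theorem \cite{Roth}. We write $w_l:=\lfloor\vartheta q^l\rfloor$ for the integer with digits $c_1,\dots,c_l$; in particular $w_0=0$.

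A \emph{symbol} of size $r$ is a two-sided formal series $\phi=\sum_{i\in\Z}\phi_it^i$ with $\phi_i\in\Mat_r(\Fp)$. We call it \emph{algebraic} if the entries of both $\phi^+:=\sum_{i>0}\phi_it^i$ and $\phi^-:=\sum_{i\leqs0}\phi_it^i$ are algebraic over $\Fp(t)$. Its \emph{finite sections} are the block matrices $T_N(\phi):=(\phi_{i-j})_{0\leqs i,j<N}$. We write $\nul$ for the dimension of the kernel of a square matrix. This section is devoted to the following theorem.

\begin{thm}\label{thm:toeplitz}
There is an algebraic symbol $\phi$ such that $\nu(N):=\nul T_N(\phi)$ has the following property. Let $n$ run through an infinite set of positive integers, and let $N_n$ be integers with $N_n/q^n\to\tau\in[8/q,\vartheta]$. Then
\[
\liminf\,\nu(N_n)/q^n\geqs q^{-3}(\vartheta-\tau),
\]
and if $\tau=\vartheta$ then $\nu(N_n)/q^n\to0$.
\end{thm}

\subsection{Moves}\label{subsec:moves}
Let $a,b\in\{1,\dots,q-1\}$ be distinct, and let $j,j'\geqs0$ be integers. An \emph{$(a,b)$-move} from $j$ to $j'$ is a pair $(n,n')$ of non-negative integers such that
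\begin{equation}\label{eqn:move}
i:=aq^n-1-j=bq^{n'}-1-j'\geqs0 .
\end{equation}
The integer $aq^n-bq^{n'}$ is non-zero and divisible by $q^{\min(n,n')}$, so it takes each value only finitely often. Let $D^{a,b}_N\in\Mat_N(\Fp)$ be the matrix whose $(j,j')$ entry, for $0\leqs j,j'<N$, is the number of $(a,b)$-moves from $j$ to $j'$. The following is an instance of Widom's formula \cite{Widom} for a product of two Hankel operators.

\begin{lemsub}\label{lem:widom}
The symbols $\psi_a(t):=\sum_{n\geqs0}t^{aq^n}$, $\psi_b(t^{-1})$ and $\sigma:=\sum_{n,n'\geqs0}t^{aq^n-bq^{n'}}$ are algebraic, and
\[
D_N^{a,b}=T_N(\sigma)-T_N(\psi_a(t))\,T_N(\psi_b(t^{-1})).
\]
\end{lemsub}
\begin{proof}
The $(j,j')$ entry of $T_N(\sigma)$ counts the pairs $(n,n')$ with $j-j'=aq^n-bq^{n'}$. That of the product counts those among them for which $j-aq^n\geqs0$. This gives the formula.

We have $\psi_a-\psi_a^q=t^a$. The series $\sigma^+-(\sigma^+)^q$ consists of the terms of $\sigma^+$ with $\min(n,n')=0$, and these all have $n'=0$. So it equals $t^{-b}\psi_a(t)$ if $a>b$, and $t^{-b}\psi_a(t)-t^{a-b}$ if $a<b$. Hence $\sigma^+$ is algebraic, and so is $\sigma^-$ by symmetry.
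\end{proof}

Let $\lambda$ be an indeterminate. The nullity of a matrix over $\Fp[\lambda]$ will mean its nullity over $\Fp(\lambda)$. We postpone the proof of the next proposition to \S\ref{sec:walks}.

\begin{prop}\label{prop:key}
There are square matrices $X_0$ and $X_{a,b}$ over $\Fp[\lambda]$, all of the same size, such that the matrices
\[
M_N:=X_0\otimes I_N+\sum_{a\ne b}X_{a,b}\otimes D_N^{a,b}
\]
have the following properties for every $L\geqs1$.
\begin{enumerate}
\item\label{key:inv} If $N=w_L$, then $\nul M_N=0$.
\item\label{key:ker} If $8q^{L-1}\leqs N\leqs w_L$, then $\nul M_N\geqs q^{-3}(w_L-N)-1$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:toeplitz}}
Let $Z_N:=T_N(t)$ be the shift matrix. Each $N\times N$ block of $M_N$ is an $\Fp$-linear combination of terms $\lambda^kD$, where $D$ is $I_N$ or some $D^{a,b}_N$. Let $\widetilde M_N$ be the matrix over $\Fp$ obtained by replacing each such term by $Z_N^kD$.

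By Lemma~\ref{lem:widom}, the blocks of $\widetilde M_N$ are non-commutative polynomials, independent of $N$, in the finite sections of some algebraic symbols. We remove the products by Higman's linearization \cite{Higman}; i.e., by repeated use of the identity
\[
\nul(X+YZ)=\nul\begin{pmatrix}X&Y\\-Z&I\end{pmatrix}.
\]
After finitely many steps each block is a linear combination of finite sections. Reordering rows and columns, we obtain an algebraic symbol $\phi$, of size $r$ say, such that $\nu(N)=\nul T_N(\phi)=\nul\widetilde M_N$ for all $N$. Adjoining $r$ rows and $r$ columns raises the rank by at most $2r$, so
\begin{equation}\label{eqn:lipschitz}
|\nu(N+1)-\nu(N)|\leqs r .
\end{equation}

We claim that there is a constant $C$, and for each $N$ a constant $C_N$, such that
\begin{equation}\label{eqn:scaling}
|\nu(NQ)-Q\nul M_N|\leqs CQ+C_N\qquad\text{for all }Q=q^h .
\end{equation}
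Write each index $j<NQ$ as $j_1Q+j_0$ with $0\leqs j_0<Q$. A pair $(n,n')$ with $n,n'\geqs h$ is a move from $j$ to $j'$ if and only if $j_0=j_0'$ and $(n-h,n'-h)$ is a move from $j_1$ to $j_1'$. Every other move has $j<Q$ or $j'<Q$. So $D^{a,b}_{NQ}-D_N^{a,b}\otimes I_Q$ has rank at most $2Q$. Also $Z_{NQ}-I_N\otimes Z_Q$ has rank less than $N$. Consequently $\widetilde M_{NQ}$ differs by a matrix of rank at most $C(Q+N)$ from the matrix $M_N(Z_Q)$ obtained by substituting $Z_Q$ for $\lambda$ in every entry of $M_N$.

Let $\diag(\delta_i)$ be the Smith normal form of $M_N$ over $\Fp[\lambda]$. Then $\nul M_N(Z_Q)=\sum_i\nul\delta_i(Z_Q)$. The $i$th term equals $Q$ if $\delta_i=0$, and is at most $\deg\delta_i$ otherwise. This proves \eqref{eqn:scaling}.

Now let $N_n/q^n\to\tau\in[8/q,\vartheta]$. Fix $L\geqs1$ and put $N:=\lfloor\tau q^L\rfloor$, so that $8q^{L-1}\leqs N\leqs w_L$. From \eqref{eqn:lipschitz}, and \eqref{eqn:scaling} with $Q=q^{n-L}$, we get
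\[
\limsup_n\left|\frac{\nu(N_n)}{q^n}-\frac{\nul M_N}{q^L}\right|\leqs\frac{r+C}{q^L}.
\]
Both assertions of the theorem follow from Proposition~\ref{prop:key} by letting $L\to\infty$. \qed

\section{Application to exponents of approximation}\label{sec:appl}
We now deduce Theorem~\ref{thm:main}. The symbol $\phi$ gives a family of bundles of degree zero whose instability is negligible at a transcendental value of the scaled parameter. This does not yet affect any exponent. We tensor with a second family, whose instability is piecewise linear, in order to turn the position of that point into the value of a minimum. A third family serves only to move the value into the interval $J$.

\subsection{Three families of bundles}
All bundles in this section live on the $t$-line over $\Fp$. Let $\phi$ be as in Theorem~\ref{thm:toeplitz}, let $r$ be its size, and put $\xi:=\vartheta/2$.

\subsubsection{The first family}
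Let $\cG(T)$ be obtained from $\OO^r\oplus\OO^r$ by the modifications of order $T$ along $\{(x,\phi^-x)\}$ at $t=\infty$ and along $\{(x,-\phi^+x)\}$ at $t=0$. A section of $\cG(T)\otimes\OO(-\infty)$ is a pair $(x,y)$ of vectors of Laurent polynomials such that $x=\sum_{-T\leqs j<T}x_jt^j$ and
\[
y_i=(\phi^-x)_i\ \text{ for }i\geqs-T,\qquad y_i=-(\phi^+x)_i\ \text{ for }i<T .
\]
Given $x$, such a $y$ exists if and only if $(\phi x)_i=0$ for $-T\leqs i<T$, and it is then unique. So if $\cG(T)\cong\bigoplus\OO(a_i)$, then $\nu(2T)=\sum\max(a_i,0)$. Since $\sum a_i=0$, we obtain
\begin{equation}\label{eqn:G}
\frac{\nu(2T)}{2r}\leqs\mm(\cG(T))\leqs\nu(2T).
\end{equation}

\subsubsection{The second family}
Since $\xi>4/q$, we can choose $\tau_0\in\Z[1/p]$ with $0<\tau_0<\xi$ so close to $\xi$ that
\[
\frac{\tau_0}{1+\delta}\geqs\frac4q,\qquad\text{where }\delta:=1-\frac{\tau_0}{\xi}\in(0,1).
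\]
Note that $\delta$ is transcendental. For $\tau>0$ let $h(\tau)$ be the distance from $\tau$ to the set $\tau_0q^\Z$. The function $h$ is $1$-Lipschitz, we have $h(q\tau)=qh(\tau)$ and $h(\xi)=\delta\xi$, and
\begin{equation}\label{eqn:sublevel}
h(\tau)<\delta\tau\iff\tau\in q^\Z\cdot\Big(\frac{\tau_0}{1+\delta},\,\xi\Big).
\end{equation}

Choose a positive integer $c\in\tau_0q^\Z$, and put $f:=(t-1)^{-c(q-1)}$. The continued fraction $\alpha:=[0;f,f^q,f^{q^2},\dots]\in\Fp(\!(t-1)\!)$ is algebraic, because $\alpha=1/(f+\alpha^q)$. Let $\cH(T)$ be obtained from $\OO^2$ by the modification of order $T$ along $\{(x,\alpha x)\}$ at $t=1$.

Measure degrees in the variable $(t-1)^{-1}$. The $n$th convergent $P_n/Q_n$ of $\alpha$ satisfies $\deg Q_n=d_n:=c(q^n-1)$ and $\deg(\alpha Q_n-P_n)=-d_{n+1}$. So $(Q_n,P_n)$ spans a line subbundle of $\cH(T)$ of degree $\min(T-d_n,d_{n+1}-T)$. If $d_n\leqs T\leqs d_{n+1}$ then this degree is non-negative, and hence equals $\mm(\cH(T))$, as $\cH(T)$ has rank $2$ and degree $0$. Thus
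\begin{equation}\label{eqn:H}
\mm(\cH(T))=h(T)+O(1).
\end{equation}

\subsubsection{The third family}
Let $\varpi\in\Fp[t]$ be an irreducible quadratic polynomial. Let $\cJ(T)$ be obtained from $\OO^2$ by the modification of order $T$ along the first coordinate axis at the point $\varpi$. Then $\mm(\cJ(T))=2T$.

\begin{lem}\label{lem:liminf}
Let $e\geqs rq^3$ be a power of $q$. Then
\[
\liminf_{T\to\infty}\frac{\mm(\cG(eT))+\mm(\cH(T))}{T}=\delta .
\]
\end{lem}
\begin{proof}
Take $T=\lfloor\xi q^n\rfloor$, so that $2eT/(eq^n)\to\vartheta$. By Theorem~\ref{thm:toeplitz}, \eqref{eqn:G} and \eqref{eqn:H}, the quotient tends to $h(\xi)/\xi=\delta$.

Conversely, any sequence $T\to\infty$ has a subsequence along which $T/q^n\to\tau\in[\xi/q,\xi]$ for suitable distinct integers $n=n(T)$. Along it, $\mm(\cH(T))/q^n\to h(\tau)$. If $\tau<4/q$, then $h(\tau)\geqs\delta\tau$ by \eqref{eqn:sublevel}, which suffices because $\mm(\cG(eT))\geqs0$. If $4/q\leqs\tau\leqs\xi$, then Theorem~\ref{thm:toeplitz} and \eqref{eqn:G} give
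\[
\liminf\frac{\mm(\cG(eT))}{q^n}\geqs\frac{e}{2r}\,q^{-3}(\vartheta-2\tau)\geqs\xi-\tau .
\]
This suffices as well, because $h(\tau)+(\xi-\tau)\geqs h(\xi)=\delta\xi\geqs\delta\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $e$ be as in Lemma~\ref{lem:liminf}, let $e'\geqs1$ be an integer, and put
\[
s:=t^e+t^{-e}+(t-1)^{-1}+\varpi^{-e'} .
\]
This function has degree $D=2e+1+2e'$. It has a simple pole, so $\Fp(t)/\Fp(s)$ is separable. The bundles
\[
\cV(T):=\cG(eT)\otimes\cH(T)\otimes\cJ(e'T)
\]
are of the form considered in Lemma~\ref{lem:dani}. Indeed, at each pole of $s$ exactly one factor is modified, and $W_v$ is the tensor product of the corresponding subspace with the other two factors. By \eqref{eqn:mumax} and Lemma~\ref{lem:liminf} we have $\gamma=(\delta+2e')/D\in(0,1)$. So there is an algebraic square matrix $\Theta$ with
\[
\hw(\Theta)=\frac{1+\gamma}{1-\gamma}=\frac{2e+1+4e'+\delta}{2e+1-\delta}.
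\]
This number is transcendental because $\delta$ is. If $e\to\infty$ and $e'/e\to\rho>0$ then it tends to $1+2\rho$, so it lies in $J$ for suitable $e$ and $e'$. This proves \eqref{main:unif} over $\Fp$. The case of an arbitrary field $\F$, and then \eqref{main:inhom}, follow by \S\ref{subsec:transference}. \qed

\section{Walks on digits}\label{sec:walks}
It remains to prove Proposition~\ref{prop:key}.

\subsection{Strategy}
The matrix $M_N$ will be built from weighted graphs whose vertices lie over $\{0,\dots,N-1\}$. A walk in such a graph treats an integer as a stack of digits. It pushes some digits and then pops them, collecting a weight on the way down. The weights are chosen so that all excursions cancel except for a boundary term, which is produced by the bound $N$ and depends only on the leading digits of $N$. Moves can also act on digits in unintended ways. We show that such moves never lie on a cycle, so they do not affect determinants.

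\subsection{The weights}\label{subsec:weights}
For an integer $w\geqs0$ and a digit $d$, write $[w,d]:=qw+d$. Let $\mathcal W$ be the set of integers all of whose digits are $8$ or $10$, together with $0$. For $w\in\mathcal W$, read the digits starting from the leading one. Let $m_0$ (respectively, $m_1$) be the number of $8$'s preceded by an even (respectively, odd) number of $10$'s. Define $G:\mathcal W\to\Fp[\lambda]$ by $G(0):=1$, $G([w,10]):=1$ and
\[
G([w,8]):=\begin{cases}\lambda^{m_0}-\lambda^{3m_1+1}&\text{if $w$ has an even number of $10$'s,}\\ \lambda^{m_1}-\lambda^{3m_0}&\text{otherwise.}\end{cases}
\]
Suppose that $w_l$ contains $i$ digits $10$ and ends in a run of exactly $c$ digits $8$. Then $m_0-3m_1-1=c-3^i$ if $i$ is even, and $m_1-3m_0=c-3^i$ if $i$ is odd. Hence
\begin{equation}\label{eqn:test}
G([w_l,8])=0\iff c_{l+1}=10 .
\end{equation}
In particular, $g_l:=G(w_l)$ is non-zero for every $l\geqs0$. We also put $g_{-1}:=1$.

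Let $\mathcal D:=\{2,8,10,12\}$. Suppose given a row vector $\mathbf a$, a column vector $\mathbf b$ and square matrices $C_d$ for $d\in\mathcal D$, all over $\Fp[\lambda]$ and of the same size. Put $C_0:=I$, and $C_d:=0$ for the remaining digits. For an integer $v\geqs0$ with digits $d_1,\dots,d_l$ (leading digit first), define
\[
\wt(v):=\mathbf aC_{d_1}\cdots C_{d_l}\mathbf b,\qquad S(v):=\sum_{0\leqs v'\leqs v}\wt(v').
\]
We put $S(v):=0$ for $v<0$.

\begin{lemsub}\label{lem:weights}
One can choose $\mathbf a$, $\mathbf b$ and the $C_d$ so that, for all $l\geqs0$,
\begin{enumerate}
\item\label{wt:good} $S(w_l)=g_{l-1}(g_{l-1}-g_l)$;
\item\label{wt:bad} $S([w_l,d])=g_l^2$ whenever $2\leqs d<c_{l+1}$.
\end{enumerate}
\end{lemsub}
\begin{proof}
A function on words in the letters $2,8,10$ is called \emph{recognizable} if it has the form $d_1\cdots d_l\mapsto\mathbf aC_{d_1}\cdots C_{d_l}\mathbf b$; see \cite[Ch.~1]{BR}. We identify words with integers, and extend functions on $\mathcal W$ by zero. Sums and products of recognizable functions are recognizable, by taking direct sums and tensor products. If $f$ is recognizable and $d$ is a letter, then $w\mapsto f([w,d])$ is recognizable. So is the function which sends $[w,d]$ to $f(w)$ and vanishes on the words not ending in $d$. For the latter, one uses the vectors $(\mathbf a,0)$ and $(0,1)^{\mathrm t}$, the matrix $\left(\begin{smallmatrix}C_d&\mathbf b\\0&0\end{smallmatrix}\right)$ for $d$, and the matrices $\left(\begin{smallmatrix}C_{d'}&0\\0&0\end{smallmatrix}\right)$ for $d'\ne d$.

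For integers $k_0,k_1\geqs0$, the function on $\mathcal W$ which equals $\lambda^{k_0m_0+k_1m_1}$ when the number of $10$'s has a given parity, and vanishes otherwise, is recognizable: take $C_2=0$, $C_8=\diag(\lambda^{k_0},\lambda^{k_1})$ and $C_{10}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It follows that $G$ is recognizable. Hence so is the function $f$ defined by $f(0)=0$, by
\begin{align*}
f([w,8])&=-G(w)\,G([w,8]),\\
f([w,10])&=G(w)\big(G([w,8])-G([w,10])\big),\\
f([w,2])&=G(w)^2-f(w)
\end{align*}
for $w\in\mathcal W$, and by $f=0$ on all other words. Let $\mathbf a,\mathbf b,C_2,C_8,C_{10}$ represent $f$, and put $C_{12}:=-I-C_2-C_8-C_{10}$.

The sum of $C_d$ over all digits $d$ is now zero, so $S([w,d])=\sum_{d'\leqs d}\wt([w,d'])$ for every $w$ and $d$. For $w\in\mathcal W$ we have $\wt([w,0])=f(w)$, and therefore
\[
S([w,d])=\begin{cases}G(w)^2&\text{if }2\leqs d\leqs7,\\ G(w)\big(G(w)-G([w,8])\big)&\text{if }d=8,9,\\ G(w)\big(G(w)-G([w,10])\big)&\text{if }d=10.\end{cases}
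\]
Together with $S(0)=0$ and \eqref{eqn:test}, this gives both assertions.
\end{proof}

\subsection{The graph}\label{subsec:graph}
For $d\in\{2,4,6,8,10,12\}$, a \emph{push of $d$} is a $(1,d+1)$-move and a \emph{pop of $d$} is a $(d+2,2)$-move. Fix $z\in\{4,6\}$; this digit will mark the bottom of an excursion. Consider the directed graph with vertices $(\bullet,j)$, $(\uparrow,j)$ and $(\downarrow,j)$ for $0\leqs j<N$, and with the following weighted edges.
\[
\begin{array}{lll}
\text{edge}&\text{one for each}&\text{weight}\\ \hline
(\bullet,j)\to(\uparrow,j')&\text{push of $z$ from $j$ to $j'$}&1\\
(\uparrow,j)\to(\uparrow,j')&\text{push of some $d\in\mathcal D$ from $j$ to $j'$}&1\\
(\uparrow,j)\to(\downarrow,j)&j&\mathbf a\\
(\downarrow,j)\to(\downarrow,j')&\text{pop of some $d\in\mathcal D$ from $j$ to $j'$}&C_d\\
(\downarrow,j)\to(\bullet,j')&\text{pop of $z$ from $j$ to $j'$}&\mathbf b
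\end{array}
\]
Let $A$ be its weighted adjacency matrix, with rows indexed by sources. (A vertex $(\downarrow,j)$ accounts for as many rows and columns as $C_d$ has.) We define
\[
M_N^{(z)}:=I-A,\qquad M_N:=M_N^{(4)}\oplus M_N^{(6)} .
\]
Then $M_N$ has the form required in Proposition~\ref{prop:key}.

\subsection{Regular moves}
Keep the notation $(n,n')$ and $i$ of \eqref{eqn:move}. A push is \emph{regular} if $i<q^{n'}$. A pop of $d$ is \emph{regular} if $n=n'$ and $i\geqs q^n$; this means that the leading digit of $j$ is a $d$ at level $n$, and that $j'$ is obtained by deleting it. The edges $(\uparrow,j)\to(\downarrow,j)$ also count as regular.

Let $u(j)$ be the highest level at which $j$ has the digit $1$, with $u(j):=-1$ if there is none. Let $h_1(j)$ be the number of digits of $j$ in the interval $[q-13,q-2]$, and $h_2(j)$ the number of its digits in $\{3,5,\dots,13\}$. We order the triples $\Phi(j):=(u(j),-h_1(j),-h_2(j))$ lexicographically.

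\begin{lemsub}\label{lem:potential}
Consider a push or a pop from $j$ to $j'$.
\begin{enumerate}
\item\label{pot:frozen} We have $u(j')\geqs u(j)$, and $j,j'$ have the same digits at levels $<u(j)$.
\item\label{pot:strict} We have $\Phi(j')=\Phi(j)$ if the move is regular, and $\Phi(j')>\Phi(j)$ if it is not.
\end{enumerate}
\end{lemsub}
\begin{proof}
The integers $j$ and $j'$ arise by subtracting $i$ from $aq^n-1$ and $bq^{n'}-1$, and no borrowing occurs. So their digits agree below level $k:=\min(n,n')$. We list what happens to the non-zero digits at levels $\geqs k$.
\begin{itemize}
\item \emph{Regular push of $d$.} Those of $j$ are $n-k$ copies of $q-1$. Those of $j'$ are $d$, followed by $n'-k$ copies of $q-1$. So $\Phi$ is unchanged.
\item \emph{Irregular push of $d$.} Here $k=n'<n$, and $i$ has leading digit $c\in[1,d]$ at level $k$. The digits of $j$ are some copies of $q-1$ followed by $q-1-c$, and they are replaced by the single digit $d-c$. So $h_1$ drops.
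\item \emph{Pop of $d$ with $n'=n$.} Either a leading digit $d$ is deleted and $\Phi$ is unchanged, or a leading digit $d+1$ is replaced by $1$ and $u$ increases.
\item \emph{Pop of $d$ with $n'<n$.} The digits of $j$ are $d+1$, some copies of $q-1$, and finally $q-1$ or $q-2$. They are replaced by the single digit $1$ or $0$. So $h_1$ does not increase and $h_2$ drops.
\item \emph{Pop of $d$ with $n'>n$.} Here $j<q^{n+1}$, and $j'$ has the digit $1$ at level $n'$. So $u(j)\leqs k<u(j')$.
\end{itemize}
In the first four cases $j$ has no digit $1$ at levels $\geqs k$, so $u(j)<k$ and $u(j')\geqs u(j)$. Both assertions follow.
\end{proof}

\subsection{First returns}
For $k\geqs0$ and $0\leqs j'<q^k$, put
\[
E_k(j'):=S\left(\left\lfloor\frac{N-1-zq^k-j'}{q^{k+1}}\right\rfloor\right).
\]
Define an $N\times N$ matrix $R$ by $R_{j,j'}:=\sum E_k(j')$, where the sum is over the pairs $(n,k)$ with $q^n-1-j=q^k-1-j'\geqs0$. Only finitely many terms are non-zero. We call a subset $\Omega\subset\{0,\dots,N-1\}$ \emph{closed} if no edge of the graph leads from a vertex over $\Omega$ to a vertex not over $\Omega$. A subscript $\Omega$ will denote the corresponding principal submatrix.

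\begin{lemsub}\label{lem:return}
The entry $R_{j,j'}$ is the total weight of the paths from $(\bullet,j)$ to $(\bullet,j')$ which use only regular edges and have no intermediate vertex of type $\bullet$. For every closed $\Omega$ we have $\det(I-A)_\Omega=\det(I-R)_\Omega$.
\end{lemsub}
\begin{proof}
Such a path begins with a regular push $(n,k)$ of $z$. It arrives at $zq^k+j''$, where $q^k-1-j''=q^n-1-j\geqs0$ and $0\leqs j''<q^k$. During the subsequent regular pushes the leading digit is never $q-1$. So each of them keeps the existing digits, and places above them a digit from $\mathcal D$, possibly followed by some copies of $q-1$. Regular pops only delete leading digits. The path can therefore return to type $\bullet$ only if no digit $q-1$ was inserted. In that case it pops the pushed digits in reverse order, then pops $z$, and ends at $j'=j''$.

Thus the paths with given $(n,k)$ correspond bijectively to the integers $v\geqs0$ with digits in $\mathcal D\cup\{0\}$ such that $vq^{k+1}+zq^k+j'<N$, and the path corresponding to $v$ has weight $\wt(v)$. Their total weight is $E_k(j')$, which proves the first assertion.

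By Lemma~\ref{lem:potential}\eqref{pot:strict}, the matrix $(I-A)_\Omega$ is block triangular with respect to the values of $\Phi$, and the irregular edges lie outside the diagonal blocks. So we may delete them without changing the determinant. After this there is no cycle among the vertices of types $\uparrow$ and $\downarrow$, because a regular push of $d\in\mathcal D$ increases the number of digits in $\mathcal D$ and a regular pop decreases $j$. The principal submatrix on these vertices is therefore unipotent, and by the first assertion its Schur complement is $(I-R)_\Omega$.
\end{proof}

\subsection{Elimination}\label{subsec:elim}
Assume from now on that $8q^{L-1}\leqs N\leqs w_L$, and let $N_k$ be the digit of $N$ at level $k$. For $v:=\lfloor N/q^{k+1}\rfloor$, the definition of $E_k$ gives
\begin{equation}\label{eqn:Ek}
E_k(j')=\begin{cases}S(v)&\text{if }N_k>z,\\ S(v-1)&\text{if }N_k<z,\\ S(v)\text{ or }S(v-1)&\text{if }N_k=z.\end{cases}
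\end{equation}
In particular $E_k=0$ for $k\geqs L$. In a term of $R_{j,j'}$ with $k<L$ we also have $n<L$, since otherwise $j\geqs q^L-q^{L-1}\geqs N$. So $R$ is supported on the indices below $q^{L-1}$.

Let $J_n$ be the permutation matrix of $j\mapsto q^n-1-j$ on $[0,q^n)$, and view $E_n$ as a diagonal matrix on the same interval. Extend both by zero when necessary. For $0\leqs k<L$ and $g\in\Fp(\lambda)$, consider the matrix
\[
B_k(g):=\begin{pmatrix}gI&\sum_{n\leqs k}J_n\\ \sum_{n\leqs k}J_nE_n&gI\end{pmatrix}
\]
with blocks of size $q^k$. On $[0,q^{L-1})$ we have $R=(\sum_{n<L}J_n)(\sum_{n<L}J_nE_n)$. Hence projection to the first component identifies the kernel of $B_{L-1}(1)$ with that of $I-R$.

We now remove one level at a time. This step is akin to the folding of continued fractions \cite{vdPS}.

\begin{lemsub}\label{lem:elim}
Let $g\ne0$, and assume that the function $E_k$ is constant, with value $g(g-g')$.
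\begin{enumerate}
\item\label{elim:good} Suppose that $g'\ne0$. If $k\geqs1$, then restriction to the indices below $q^{k-1}$ is an isomorphism $\ker B_k(g)\to\ker B_{k-1}(g')$. If $k=0$, then $\ker B_k(g)=0$.
\item\label{elim:bad} Suppose that $g'=0$ and $k\geqs1$. Then for each $j\in[q^{k-1},2q^{k-1})$ there is $(x,y)\in\ker B_k(g)$ with $x_j\ne0$.
\end{enumerate}
\end{lemsub}
\begin{proof}
For $k=0$ the determinant of $B_k(g)$ is $gg'$. Let $k\geqs1$, and put $j^*:=q^k-1-j$. For $j\geqs q^{k-1}$, the equations for $(x,y)\in\ker B_k(g)$ with index $j$ read
\[
gx_j+y_{j^*}=0,\qquad g(g-g')x_{j^*}+gy_j=0 .
\]
If both $j$ and $j^*$ are $\geqs q^{k-1}$, then the unknowns $x_j$ and $y_{j^*}$ occur in just two equations of the whole system. These involve no other unknowns, and their determinant is $gg'$. This proves \eqref{elim:bad}, and it shows that these unknowns vanish if $g'\ne0$.

If $j<q^{k-1}$, then the equations with index $j^*$ give $x_{j^*}=-y_j/g$ and $y_{j^*}=-(g-g')x_j$. Substituting these into the equations with index $j$, we obtain exactly the equations of $B_{k-1}(g')$.
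\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Suppose that $N$ and $w_L$ have the same digits at all levels $\geqs k$, where $0\leqs k<L$, and put $l:=L-1-k$. Then $N_k\geqs8>z$, so $E_k=g_{l-1}(g_{l-1}-g_l)$ by \eqref{eqn:Ek} and Lemma~\ref{lem:weights}\eqref{wt:good}. Thus Lemma~\ref{lem:elim}\eqref{elim:good} applies at level $k$ with $(g,g')=(g_{l-1},g_l)$.

If $N=w_L$, this holds for all $k$. Descending from $B_{L-1}(g_{-1})=B_{L-1}(1)$, we find that $I-R$ is invertible for both values of $z$. By Lemma~\ref{lem:return}, this proves \eqref{key:inv}.

For \eqref{key:ker} we may assume that $N<w_L$. Let $\kappa$ be the highest level at which the digits of $N$ and $w_L$ differ, and put $l:=L-1-\kappa$. Both numbers have leading digit $8$, so $l\geqs1$. Moreover $N_\kappa<c_{l+1}$ and $w_L-N<q^{\kappa+1}$. There is nothing to prove if $\kappa\leqs1$. For $\kappa\geqs2$ it suffices to show that $\nul M_N\geqs q^{\kappa-2}$.

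Choose $z\in\{4,6\}$ different from $N_\kappa$. Eliminating the levels above $\kappa$, we identify $\ker(I-R)$ with $\ker B_\kappa(g_{l-1})$. There are two cases.
\begin{itemize}
\item If $N_\kappa<z$, then $E_\kappa=S(w_l-1)=S([w_{l-1},c_l-1])=g_{l-1}^2$ by Lemma~\ref{lem:weights}\eqref{wt:bad}. So Lemma~\ref{lem:elim}\eqref{elim:bad} applies at level $k:=\kappa$.
\item If $N_\kappa>z$, then $E_\kappa=S(w_l)$, and one more elimination leads to $B_{\kappa-1}(g_l)$. By \eqref{eqn:Ek}, each value of $E_{\kappa-1}$ is $S([w_l,d])$ with $d=N_\kappa$ or $d=N_\kappa-1$. Since $2\leqs d<c_{l+1}$, it equals $g_l^2$. So Lemma~\ref{lem:elim}\eqref{elim:bad} applies at level $k:=\kappa-1$.
\end{itemize}
In both cases we have found $k\geqs\kappa-1\geqs1$ such that, for each $0\leqs\rho<q^{k-1}$, some vector in $\ker(I-R)$ has a non-zero coordinate at $q^{k-1}+\rho$. Put
\[
\Omega_\rho:=\{\,0\leqs j<N:\ u(j)\geqs k-1,\ j\equiv\rho\bmod q^{k-1}\,\}.
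\]
These sets are pairwise disjoint, and $q^{k-1}+\rho\in\Omega_\rho$. By Lemma~\ref{lem:potential} each $\Omega_\rho$ is closed, and no regular edge enters it from outside. So $R$ is block diagonal with respect to $\Omega_\rho$ and its complement, and hence $(I-R)_{\Omega_\rho}$ is singular. By Lemma~\ref{lem:return}, $(I-A)_{\Omega_\rho}$ is singular as well. Since $\Omega_\rho$ is closed, a non-zero row vector killed by this submatrix extends by zero to a row vector killed by $M_N^{(z)}$. We obtain $q^{k-1}$ such vectors with disjoint supports. Therefore $\nul M_N\geqs q^{k-1}\geqs q^{\kappa-2}$, as required. \qed

\end{document}
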